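# Determination of Technical Noise Contributions to Ion Motional Heating from Ion–Voltage Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The technical part of a trapped ion's heating rate is usually found by injecting noise or by switching the noise off. Injection requires assumptions about how the residual noise is correlated and how it reaches the ion. Switching requires resolving a small difference between two large rates. We propose instead to record the residual DC and RF voltage noise during each heating interval and correlate it with one phase-sensitive bit read from the ion. For Gaussian noise this gives an unbiased estimate of the heating due to the monitored voltages, with arbitrary correlations and unknown couplings. With quiet monitors, its variance after a total heating time $\tau$ can approach $\Gamma_{\rm tech}/\tau$, the counting noise of the technical quanta alone. We prove that this is the quantum limit for a ground-state-cooled ion, and that the limit for switching is about $4/f$ times larger when the technical fraction $f$ is small. The number of shots needed grows as the square root of the number of monitored channels, which is also optimal. The results are analytical, and no experiment is reported.

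## I. Introduction

Electric-field noise heats the motion of trapped ions and degrades the gates that use this motion [1]. Some of the noise is technical, arriving as voltage fluctuations from sources, amplifiers and wiring. The rest includes the anomalous noise of the trap surface. The two have different remedies, and a study of surface noise is only as reliable as its estimate of the technical part.

Here we show how to measure that part while the trap runs in its normal configuration. In any one shot, voltage noise displaces the ion in phase space by an amount that is linear in the voltage waveform. A heating-rate measurement discards the phase of this displacement. If the waveform is recorded and the phase is kept, the technical displacement can be picked out of a much larger background. We give an estimator that does so, bound its error for any number of shots, and prove matching limits for adaptive quantum strategies.

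The closest work is that of Sedlacek *et al.* [2], who calibrated the ion's response with injected noise and multiplied it by the separately measured residual spectrum. Their method leaves the correlations undetermined: they quote 0, 0.092 or 0.37 quanta/s from the same DC data, depending on the correlation assumed. It also takes residual and injected noise to couple in the same way. Other approaches use the dependence of RF heating on position [3,4] or the polarization of the noise [5,6], and so rely on a model of the fields. Sägesser *et al.* [7] compared heating rates with the electrodes of a Penning trap connected and detached. That test needs no field model, but it misses pickup downstream of the switches, and the RF drive of a Paul trap cannot be detached. Our method needs no coupling model, no assumed correlations and no switch.

Several of the tools are borrowed. Attributing noise through its coherence with witness channels is standard in signal analysis and gravitational-wave detection [8,9]. Synchronous detection has been used for deliberately driven ion motion [10], and single-shot correlations for qubit noise spectroscopy [11]. Our treatment of the nonlinear readout follows Bussgang [12]. Estimators of explained variance, and their square-root dependence on dimension, are known in classical regression [13–15]. The quantum bound uses a purification argument [16], and related energy-constrained bounds without a noise record appear in Refs. [17,18]. To our knowledge, the one-bit ion protocol, its error bound, and the sharp precision limit with a noise record are new.

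## II. Theory

Consider an ion of charge $q$ and mass $m$ in a trap driven at frequency $\Omega$. We linearize the motion about the periodic orbit $\mathbf r_0(t)$, which includes any excess micromotion. A stable mode of secular frequency $\omega$ contributes $\sqrt{\hbar/2m\omega}\,[\mathbf u(t)e^{-i\omega t}a+{\rm h.c.}]$ to the position, where $\mathbf u$ is the periodic Floquet mode function [19]. As in Ref. [2], we keep the noise force $\mathbf F(t)$ and neglect parametric heating. Over a window of length $T$, the evolution is then a displacement $D(\alpha)=e^{\alpha a^\dagger-\alpha^*a}$, with

$$
\alpha=\frac{i}{\sqrt{2m\hbar\omega}}\int_0^T \mathbf u^*(t)\cdot\mathbf F(t)\,e^{i\omega t}\,dt. \tag{1}
$$

Let electrode $j$ carry a noise voltage $v_j(t)$ and produce a field $\mathbf e_j$ per volt. Expand the periodic function $\mathbf u^*(t)\cdot\mathbf e_j(\mathbf r_0(t))$ as $\sum_\ell g_{j\ell}e^{i\ell\Omega t}$. The technical displacement is

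$$
\alpha_t=h^\dagger z,\qquad z_{j\ell}=\int_0^T v_j(t)\,e^{i(\omega+\ell\Omega)t}\,dt, \tag{2}
$$

where $h_{j\ell}^*=iqg_{j\ell}/\sqrt{2m\hbar\omega}$. No pseudopotential approximation has been made. We call each pair $(j,\ell)$ a channel and retain $d$ channels. With $\mathbb E$ denoting the noise average and $S=\mathbb E[zz^\dagger]$, the number of technical quanta per window is

$$
n_t\equiv\Gamma_{\rm tech}T=h^\dagger Sh. \tag{3}
$$

At lowest order in the RF drive, $g_{j0}$ is the inverse characteristic distance of electrode $j$. For the RF electrode, $g_{{\rm RF},\pm1}=-q\,\partial E_0^2/(2m\Omega^2V_0)$, where $V_0$ is the drive amplitude and $\partial E_0^2$ is the derivative of the squared RF field along the mode. The diagonal terms of Eq. (3) then reproduce Eq. (1) of Ref. [2].

The off-diagonal terms can be just as large. Channel-by-channel injection gives only the numbers $A_c=|h_c|\sqrt{S_{cc}}$. The triangle inequality then gives

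$$
\max\Big\{0,\;2\max_c A_c-\sum_cA_c\Big\}\le\sqrt{n_t}\le\sum_cA_c, \tag{4}
$$

and a single noise source feeding all channels with suitable phases attains any value in this range. The ambiguity exists even for the RF electrode alone (cf. Appendix B of Ref. [1]). Amplitude noise has $z_{+1}=z_{-1}$ and phase noise has $z_{+1}=-z_{-1}$. For the same sideband powers they give, at lowest order, twice the uncorrelated rate and zero.

From now on $z$ denotes the amplitudes at the points actually monitored. Our model has three assumptions.

1. The displacement is $\alpha=h^\dagger z+\alpha_b$, where $h$ is unknown and $\alpha_b$ is the background.
2. The electronics record $r=z+e$, where $e$ is amplifier noise.
3. The variables $z$, $e$ and $\alpha_b$ are independent, zero-mean, circular complex Gaussians. Different windows are independent and identically distributed.

All technical noise is contained in $h^\dagger z$ if the monitors sense the electrode voltages. This also holds if the amplitudes of the noise sources can be recovered linearly from $z$, whatever paths lead from those sources to the ion. Section IV D treats incomplete monitoring and non-Gaussian noise.

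We write $n_b=\Gamma_{\rm bg}T=\mathbb E|\alpha_b|^2$ and $n=\Gamma T=n_t+n_b$. After removing redundant channels, $S$ is invertible. With $R=\mathbb E[rr^\dagger]$, define

$$
w=S^{-1/2}r,\qquad K=\mathbb E[ww^\dagger],\qquad \mu=S^{1/2}h,\qquad \kappa=\frac{h^\dagger Rh}{h^\dagger Sh}. \tag{5}
$$

Then $K\ge I$ and

$$
\mathbb E[w\alpha^*]=\mu,\qquad |\mu|^2=n_t,\qquad \mu^\dagger K\mu=\kappa n_t. \tag{6}
$$

Noiseless monitors have $K=I$ and $\kappa=1$.

If the residual noise is left on, simultaneous records are necessary in this model. For any $f\in[0,1]$, choose $h$ with $h^\dagger Sh=fn$ and set $n_b=(1-f)n$. Neither the distribution of $r$ nor that of $\alpha$ depends on $f$. Separate measurements on the ion and on the voltages therefore say nothing about $f$, even if they include every cross-spectrum. Injection resolves this only when the injected signal is known to couple through the same $h$. That fails, for example, if a ground loop carries the residual noise around a filter.

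## III. Proposed Experiment

Each shot has four steps.

1. Prepare the internal state $|{\downarrow}\rangle$ and cool the mode to a thermal occupation $n_0$.
2. Wait for a time $T$, and demodulate the monitored voltages as in Eq. (2) to obtain $r$.
3. Apply a red-sideband $\pi$ pulse, followed by a carrier $\pi/2$ pulse. Choose their relative phase $\vartheta$ at random from $\{0,\pi/2\}$.
4. Detect the internal state, with outcome $s=\pm1$, and store $y=se^{i\vartheta}$.

The demodulation and the pulses share a phase reference, and $\Omega$ is taken from the trap drive. Fixed phase offsets are absorbed in $h$. We take the pulses to be short compared with $T$ and in the Lamb–Dicke regime.

A thermal state is a Gaussian mixture of coherent states. Before readout the mode can therefore be described by a coherent state $|\beta\rangle$, where $\beta=\alpha+\alpha_0$ and $\alpha_0$ is an independent Gaussian of variance $n_0$. Its mean occupation $\nu=n_0+n$ is measured by ordinary sideband thermometry.

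The sideband pulse maps $|{\downarrow},p\rangle$ to $\cos(\pi\sqrt p/2)|{\downarrow},p\rangle+\sin(\pi\sqrt p/2)|{\uparrow},p-1\rangle$, with a suitable phase convention [19]. It leaves the qubit with the coherence

$$
\varphi(\beta)=\langle\beta|A|\beta\rangle,\qquad A=\sum_{p\ge0}c_p|p\rangle\langle p+1|,\qquad c_p=\sin\frac{\pi\sqrt{p+1}}2\cos\frac{\pi\sqrt p}2. \tag{7}
$$

The mean outcome is $2\,{\rm Re}[e^{-i\vartheta}\varphi(\beta)]$. Since $e^{2i\vartheta}$ averages to zero, $\mathbb E[y\,|\,\beta]=\varphi(\beta)$.

Define the readout gain $\lambda=\mathbb E[\beta^*\varphi(\beta)]/\nu$. We have $\varphi(\beta)=\beta e^{-|\beta|^2}\sum_p c_p|\beta|^{2p}/(p!\sqrt{p+1})$, and $|\beta|^2$ is exponentially distributed. Integrating term by term gives

$$
\lambda=\sum_{p\ge0}\frac{\sqrt{p+1}\,c_p\,\nu^p}{(1+\nu)^{p+2}},\qquad \big|(1+\nu)^2\lambda-1\big|\le\sqrt3\,\nu^2. \tag{8}
$$

The inequality follows by summing the series with $c_0=1$, $c_1=0$, and $\sqrt{p+1}\,|c_p|\le(p+1)/\sqrt3$ for $p\ge2$. We work at $\nu\le1/2$, where it ensures $\lambda>0$.

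The matrix $S$ is measured without the ion. Two amplifier chains with independent noise give $\mathbb E[rr'^\dagger]=S$, even when the signal lies below their noise floors [20]. We treat $S$ and $\lambda$ as known until Sec. IV D.

After $N\ge2$ shots, with total heating time $\tau=NT$, form

$$
\hat\Gamma_{\rm tech}=\frac{1}{\lambda^2\,T\,N(N-1)}\sum_{k\ne l}y_k\,y_l^*\;r_k^\dagger S^{-1}r_l. \tag{9}
$$

This expression contains no filter response, characteristic distance or pseudopotential gradient.

## IV. Results

### A. Technical heating rate from correlations

For every $h$, every $S$ and every level of amplifier noise,

$$
\mathbb E\,\hat\Gamma_{\rm tech}=\Gamma_{\rm tech},\qquad
{\rm Var}\,\hat\Gamma_{\rm tech}\le\frac{2\kappa\,\Gamma_{\rm tech}}{\lambda^2\tau}+\frac{{\rm tr}K^2}{\lambda^4\,\tau(\tau-T)}. \tag{10}
$$

The first term in the variance is zero if $h=0$.

To derive Eq. (10), set $x_k=w_ky_k^*/\lambda$. Then $T\hat\Gamma_{\rm tech}$ is the average of $x_k^\dagger x_l$ over pairs $k\ne l$. By Eq. (6), $w-\mu\beta/\nu$ is uncorrelated with $\beta$. The two are jointly circular Gaussian, so they are independent. Hence

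$$
\mathbb E\,x=\frac{\mathbb E[w\,\varphi(\beta)^*]}{\lambda}=\mu\,\frac{\mathbb E[\beta\,\varphi(\beta)^*]}{\nu\lambda}=\mu. \tag{11}
$$

Different shots are independent, so each pair has mean $|\mu|^2=n_t$. The estimator is therefore unbiased.

For the variance, note that $|y|=1$ and that $y^2=e^{2i\vartheta}$ is independent of $w$. Thus $\mathbb E[xx^\dagger]=K/\lambda^2$ and $\mathbb E[xx^{\mathsf T}]=0$. Regard $x$ as a vector in $\mathbb R^{2d}$, with inner product $x\cdot x'={\rm Re}\,x^\dagger x'$. Its second-moment matrix $M$ has eigenvalues $K_j/2\lambda^2$, each occurring twice, where $K_j$ are the eigenvalues of $K$. Its covariance matrix obeys $0\le C\le M$.

Writing $x_k=\mu+\xi_k$, we have

$$
T\hat\Gamma_{\rm tech}-n_t=\frac2N\sum_k\mu\cdot\xi_k+\frac{2}{N(N-1)}\sum_{k<l}\xi_k\cdot\xi_l .
$$

All terms on the right are mutually uncorrelated, so the variance is $4\mu\cdot C\mu/N+2\,{\rm tr}C^2/[N(N-1)]$. Finally, $\mu\cdot C\mu\le\kappa n_t/2\lambda^2$ and ${\rm tr}C^2\le{\rm tr}M^2={\rm tr}K^2/2\lambda^4$. This proves Eq. (10).

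The background enters the bound only through $\lambda$, which tends to one for a cold ion and short windows. With quiet monitors, ${\rm tr}K^2=d$. Technical heating is then resolved once it has deposited of order $\sqrt d$ quanta over the whole run, however many quanta the background has deposited.

### B. Precision limit for a given time

We now allow any strategy that uses $N$ windows. It may employ arbitrary states, ancillas, adaptive operations between windows, and a joint final measurement. Its operations may depend on the records of completed windows. Let $\bar n$ be the mode occupation at the start of a window, averaged over the windows and over all randomness. For $\Gamma_{\rm tech},\Gamma_{\rm bg}>0$, every locally unbiased estimator obeys

$$
{\rm Var}\,\hat\Gamma_{\rm tech}\ge\frac{\kappa\,\Gamma_{\rm tech}}{(2\bar n+1)\,\tau}\qquad\text{(noise recorded)}. \tag{12}
$$

Suppose instead that there is no record, but that before each window the experimenter may attenuate the technical noise by any known factor, or remove it entirely. This idealizes a switch, an added filter or a quieter source. Then

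$$
{\rm Var}\,\hat\Gamma_{\rm tech}\ge\frac{\big(\sqrt\Gamma+\sqrt{\Gamma_{\rm bg}}\big)^2}{(2\bar n+1)\,\tau}\qquad\text{(noise switched)}. \tag{13}
$$

Both results follow from one bound on the Fisher information $\mathcal F$. Let a real parameter $\theta$ change the displacement in window $k$ from $\alpha_k$ to $\alpha_k+\theta\gamma_k$, to first order. Suppose that the underlying noise variables and records have a $\theta$-independent distribution and are independent between windows. If $\mathbb E\gamma_k=\mathbb E\gamma_k^2=0$ and $\mathbb E|\gamma_k|^2\le g$, then at $\theta=0$

$$
\mathcal F\le4gN(2\bar n+1). \tag{14}
$$

To see this, purify the strategy, so that a fixed noise realization produces a pure final state $|\psi_\theta\rangle$. Revealing the realization after the run cannot reduce the information. Any measurement on a pure state has Fisher information at most $4\|\partial_\theta\psi\|^2$ [21]. Therefore $\mathcal F\le4\,\mathbb E\|\partial_\theta\psi\|^2$.

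Up to an unobservable phase, window $k$ acts as $D(\alpha_k)D(\theta\gamma_k)$. Let $W_k$ be the evolution before that window, let $|\psi_{\rm in}\rangle$ be the initial state, and put $G_k=\gamma_ka^\dagger-\gamma_k^*a$. Then

$$
\|\partial_\theta\psi\|=\Big\|\sum_kX_k\Big\|,\qquad X_k=W_k^\dagger G_kW_k|\psi_{\rm in}\rangle .
$$

Since $W_k$ depends only on earlier noise, $X_k$ has zero mean conditional on that noise. The cross terms in the squared norm thus average to zero. The diagonal terms are bounded using $\mathbb E[G_k^\dagger G_k]\le g(2a^\dagger a+1)$, which gives Eq. (14). If a classical switch setting is chosen adaptively, store it in a register. Then $G_k$ is block diagonal in that register, and the same relations hold in each block.

For Eq. (12), take $\gamma=\mu^\dagger w$, so that $g=\kappa n_t$. The pair $(w,\alpha+\theta\gamma)$ is Gaussian with cross-covariance $\mu+\theta K\mu$. For small $\theta$ it has the distribution of a model of Sec. II with $n_t(\theta)=|\mu+\theta K\mu|^2$, because the remaining variance $n_b(\theta)$ stays positive. Thus $dn_t/d\theta=2\kappa n_t$. The Cramér–Rao inequality, ${\rm Var}\,\hat n_t\ge(dn_t/d\theta)^2/\mathcal F$, gives Eq. (12).

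For Eq. (13), a window that admits a fraction $\eta\in[0,1]$ of the technical noise power has displacement $\sqrt{\eta n+(1-\eta)n_b}\;\xi$, where $\xi$ is a unit circular Gaussian. Vary $\sqrt n\to\sqrt n+\theta$ and $\sqrt{n_b}\to\sqrt{n_b}-\theta$. Then

$$
\gamma=\frac{\eta\sqrt n-(1-\eta)\sqrt{n_b}}{\sqrt{\eta n+(1-\eta)n_b}}\;\xi ,
$$

and concavity of the square root allows $g=1$. Since $dn_t/d\theta=2(\sqrt n+\sqrt{n_b})$, Eq. (13) follows.

The leading term of Eq. (10) exceeds the ground-state limit in Eq. (12) by a factor $2/\lambda^2$. The factor of two is removed by choosing the analysis phase from the record. Spend about $N^{2/3}$ shots on the procedure of Sec. III, and let $\hat u$ be the normalized sample mean of $x$. In each later shot compute $\zeta=\hat u^\dagger w$, set $\vartheta=\arg\zeta$, and store $Y=s|\zeta|/2\lambda$. Conditional on $\hat u$, Eq. (11) gives

$$
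\mathbb E\,Y={\rm Re}\,\mu^\dagger\hat u=\sqrt{n_t}\,\Big(1-\tfrac12\big|\hat u-\mu/|\mu|\big|^2\Big),\qquad \mathbb E\,Y^2=\frac{\hat u^\dagger K\hat u}{4\lambda^2}.
$$

The error in $\hat u$ is of order $N^{-1/3}$ in probability. The bias in $Y$ is therefore of order $N^{-2/3}$, which is negligible against $N^{-1/2}$. All moments of $Y$ are bounded uniformly in $\hat u$, so the central limit theorem applies to the sample mean $\bar Y$. It follows that $\bar Y^2/T$ is asymptotically normal about $\Gamma_{\rm tech}$, with asymptotic variance at most

$$
\frac{\kappa\,\Gamma_{\rm tech}}{\lambda^2\tau}. \tag{15}
$$

For $n_0=0$ and $\Gamma T\to0$, we have $\lambda\to1$. Equation (12) is then attained at $\bar n=0$, including its constant and at any level of amplifier noise. For a small technical fraction $f$, the switching limit in Eq. (13) is larger by a factor of about $4/(\kappa f)$.

### C. Precision limit for many electrodes

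The second term of Eq. (10) matters when there are many channels or few shots. For a given number of shots it too is unavoidable, even with unlimited energy.

Fix $S$, $R$, $n$ and $0<f\le1/4$, and consider all models with $\Gamma_{\rm tech}/\Gamma\le f$. Let $\mathcal R$ be the worst-case root-mean-square error in $\Gamma_{\rm tech}/\Gamma$, and let $\|K\|$ be the largest eigenvalue of $K$. Every strategy that uses $N$ recorded windows, without altering the noise sources, obeys

$$
\mathcal R\ge\frac1{24}\min\{f,\epsilon_N\},\qquad \epsilon_N=\sqrt{\frac{\|K\|f}{N}}+\frac{\sqrt{{\rm tr}K^2}}{N}. \tag{16}
$$

Conversely, take $n_0=0$ and $n=1/3$, and clip $\hat\Gamma_{\rm tech}/\Gamma$ to $[0,f]$. Equations (8) and (10), with $\kappa\le\|K\|$, give $\mathcal R\le21\min\{f,\epsilon_N\}$. One bit per shot is thus optimal up to a numerical factor.

To prove Eq. (16), give the experimenter the exact values of all $N$ pairs $(r_k,\alpha_k)$. The outcome of any quantum strategy can be simulated from these values without knowing $h$, so a classical bound suffices. The vector $(K^{-1/2}w,\ \alpha/\sqrt n)$ has covariance $I+\Delta_b$, where

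$$
\Delta_b=\begin{pmatrix}0&b\\ b^\dagger&0\end{pmatrix},\qquad b=\frac{K^{-1/2}\mu}{\sqrt n},\qquad \frac{\Gamma_{\rm tech}}{\Gamma}=b^\dagger Kb .
$$

Every $b$ with $b^\dagger Kb\le f$ corresponds to an allowed model.

We use a standard two-hypothesis argument [15,22]. Let $P_0$ be a model with fraction $f_0$, and let $P_1$ be a mixture of models that all have fraction $f_1$. With $L=dP_1/dP_0$, the Cauchy–Schwarz inequality gives, for any estimate $\hat f$,

$$
|f_1-f_0|\le\mathbb E_1|\hat f-f_1|+\mathbb E_0\big[L\,|\hat f-f_0|\big]\le\Big(1+\sqrt{\mathbb E_0L^2}\Big)\mathcal R. \tag{17}
$$

First let $P_0$ have $b=0$. For $P_1$, take $b_j=\pm\sqrt{cK_j}$ in the eigenbasis of $K$, with independent random signs and

$$
c=\min\Big\{\frac{f}{{\rm tr}K^2},\ \frac1{4N\sqrt{{\rm tr}K^2}}\Big\}.
$$

Each of these models has fraction $f_1=c\,{\rm tr}K^2$. For two sign choices $b$ and $b'$, Gaussian integration of the single-shot likelihood ratios gives

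$$
\mathbb E_0[L_bL_{b'}]=\frac1{\det(I-\Delta_b\Delta_{b'})}=(1-\rho)^{-2},\qquad \rho=b^\dagger b'.
$$

Because $K\ge I$, we have $|\rho|\le c\,{\rm tr}K\le1/4$. Hence $(1-\rho)^{-2N}\le e^{4N\rho}+e^{-4N\rho}$. Averaging over the signs gives

$$
\mathbb E_0L^2\le2\prod_j\cosh(4NcK_j)\le2e^{8N^2c^2\,{\rm tr}K^2}<4 .
$$

Equation (17) now yields $3\mathcal R\ge\min\{f,\sqrt{{\rm tr}K^2}/(4N)\}$.

Second, take two vectors $b$ along the leading eigenvector of $K$. Give them lengths $b_0=\sqrt{f/\|K\|}\le1/2$ and $b_0-\delta$, where $\delta=\min\{b_0,1/(4\sqrt N)\}$. Their covariance matrices commute and differ only in the eigenvalues $1\pm|b|$. Therefore

$$
\mathbb E_0L^2=\prod_\pm\Big[1-\frac{\delta^2}{(1\pm b_0)^2}\Big]^{-N}\le(1-4\delta^2)^{-2N}\le2 .
$$

The two fractions differ by at least $\|K\|b_0\delta$, so $3\mathcal R\ge\min\{f,\tfrac14\sqrt{\|K\|f/N}\}$. The larger of the two terms in $\epsilon_N$ is at least $\epsilon_N/2$, and Eq. (16) follows.

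With quiet monitors, determining a fraction $f$ to a fixed small relative error therefore takes of order $\sqrt d/f$ shots.

### D. Application to DC and RF electrodes

A typical arrangement demodulates each DC line at $\omega$ and an RF pickoff at $\omega\pm\Omega$. Correlations between electrodes, and the distinction between amplitude and phase noise, are then included automatically. An antenna or a ground-current probe can be added as another channel.

As an illustration, take $\Gamma=12$ quanta/s and $\Gamma_{\rm tech}=0.15$ quanta/s, the values reported in Ref. [2] for RF noise after gradient minimization. Assume $d=30$ quiet channels, $n_0=0$ and $T=5$ ms, so that $\lambda>0.88$. Equation (10) gives a standard error of at most 0.05 quanta/s after $\tau=240$ s. By Eq. (13), any switching experiment that starts from the ground state needs at least $1.9\times10^4$ s for the same error, about 80 times longer. Neither figure includes cooling, detection or calibration time.

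Injection remains faster for very small $f$ when residual and injected noise are known to couple identically, because it amplifies the signal. Correlations can then be handled by injecting independent noise with covariance $GS$, which by Eq. (3) raises the heating rate by $G\Gamma_{\rm tech}$. Comparing that result with Eq. (9) tests the assumption of identical coupling.

The main departures from the model have the following effects.

*Calibration errors.* Suppose Eq. (9) uses an independently measured $\hat S$ with $(1-\varepsilon)S\le\hat S\le(1+\varepsilon)S$. Its mean becomes $h^\dagger S\hat S^{-1}Sh/T$, which lies between $\Gamma_{\rm tech}/(1+\varepsilon)$ and $\Gamma_{\rm tech}/(1-\varepsilon)$. Using a gain $\hat\lambda$ multiplies the mean by $(\lambda/\hat\lambda)^2$. Both errors are proportional to $\Gamma_{\rm tech}$, so neither turns background heating into an apparent technical signal.

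*Incomplete monitoring.* Split the technical displacement into its linear projection on $z$ and an uncorrelated remainder. For Gaussian noise the remainder is independent of $z$ and joins $\alpha_b$. Equation (9) is then unbiased for the monitored part, which is a lower bound on all technical heating. The same reasoning covers edge effects from a filter between monitor and electrode. These are small when $T$ is long compared with the filter's response time.

*Non-Gaussian noise.* Keep the independence assumptions, let $z$ have any zero-mean distribution, and let $\alpha_b$ have any phase-symmetric distribution. Define $\Phi(\delta)=\mathbb E\,\varphi(\delta+\alpha_b+\alpha_0)$. By symmetry, $\Phi$ is odd and has a linear term $\lambda_b\delta$ with real $\lambda_b$. For a Gaussian background, $\lambda_b$ is Eq. (8) evaluated at $\nu-n_t$.

Along any ray in $\delta$, the first three derivatives of $D(\delta)|0\rangle$ have norms $1$, $\sqrt3$ and $\sqrt{15}$. Since $\|A\|\le1$, the third derivative of $\Phi$ is at most $2\sqrt{15}+6\sqrt3$ in magnitude. Taylor's theorem gives $|\Phi(\delta)-\lambda_b\delta|\le3.1|\delta|^3$.

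Now use $\lambda_b$ in Eq. (9). The components of $S^{-1/2}z$ are orthonormal random variables, so Bessel's inequality bounds $|\mathbb E\,x-\mu|$ and gives

$$
\Big|\sqrt{T\,\mathbb E\,\hat\Gamma_{\rm tech}}-\sqrt{n_t}\Big|\le\frac{3.1}{|\lambda_b|}\sqrt{\mathbb E|\alpha_t|^6}. \tag{18}
$$

At fixed $\mathbb E|\alpha_t|^6/n_t^3$, the relative bias is of order $n_t$, which is $7.5\times10^{-4}$ in the example. The variance calculation of Sec. IV A holds with $\mu$ replaced by $\mathbb E\,x$.

*Mode-frequency noise.* Let the mode frequency deviate from the demodulation frequency by $\delta\omega(t)$, with mean square at most $\sigma^2$. Take this deviation to be independent of the force noise and independent between shots, and take the force noise to be white near each channel frequency. A kick at time $t$ acquires the phase $\chi(t)=\int_t^T\delta\omega\,dt'$ before readout.

Applying Eq. (11) at fixed $\delta\omega$ and then averaging multiplies $\mathbb E\,x$ by $T^{-1}\int_0^T\mathbb E\,e^{i\chi(t)}dt$. Since $\mathbb E\cos\chi\ge1-\sigma^2(T-t)^2/2$,

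$$
\big(1-\sigma^2T^2/3\big)\,\Gamma_{\rm tech}\le\mathbb E\,\hat\Gamma_{\rm tech}\le\Gamma_{\rm tech}. \tag{19}
$$

For $T=5$ ms, the bias is below 5% if $\sigma<2\pi\times12$ Hz. Ordinary heating-rate measurements have no such stability requirement. Shorter windows relax it, at the cost of more dead time.

## V. Conclusion

Correlating a single-shot sideband signal with the recorded voltages determines how much motional heating those voltages cause. Within the linear Gaussian model, the estimate is unbiased for arbitrary correlations among DC electrodes and RF sidebands, for unknown coupling paths, and for noisy monitors. It removes the two assumptions on which a noise-injection budget rests.

With the analysis phase chosen from the record, the method reaches the quantum limit for a ground-state-cooled ion, and this limit does not depend on the background heating rate. Its dependence on the number of channels is optimal up to a constant. The method requires a phase-stable mode and synchronous digitization, and it cannot identify noise that no monitor sees. An experimental test remains to be done.
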